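\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\aw}{\operatorname{aw}}
\newcommand{\sz}{\operatorname{sz}}
\newcommand{\pz}{\operatorname{pz}}
\newcommand{\vx}{\mathbf{x}}

\title{Rainbow and punctured arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The anti-van der Waerden number $\aw([n],k)$ is the least $r$ for which every coloring of $\{1,\dots,n\}$ with exactly $r$ colors has a rainbow $k$-term arithmetic progression. Let $\pz([n],k)$ be the largest size of a subset of $[n]$ that contains at most $k-2$ terms of each $k$-term progression in $[n]$. We prove that $\pz([n],k)+2\le\aw([n],k)\le45\pz([n],k)$ for all $n\ge k\ge4$, and that for fixed $k\ge4$ the two functions are asymptotically equal on a set of $n$ of logarithmic density one.

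It follows that $\aw([n],k)$ is at most a constant times the largest size of a subset of $[n]$ with no $(k-1)$-term progression. In particular, $\aw([n],4)\le n\exp(-(\log n)^{1/6-o(1)})$. We also show that $\aw([n],k)\ge n\exp(-O((\log n)^{1/\lceil\log_2(k-1)\rceil}))$, which improves the known exponent for every $k\ge6$. Finally, for $k\ge4$ the corresponding number $\aw(\Z_n,k)$ for the cyclic group is within an absolute constant factor of $\aw([n],k)$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Fix an abelian group $G$, a finite nonempty set $S\subseteq G$, and an integer $k\ge3$. By a \emph{$k$-AP in $S$} we mean a set of $k$ distinct elements $a,a+d,\dots,a+(k-1)d$, all belonging to $S$. Under a coloring of $S$, a $k$-AP is \emph{rainbow} if no two of its terms have the same color, and the coloring is \emph{rainbow-free} if no $k$-AP in $S$ is rainbow. We write $[n]=\{1,\dots,n\}$. Logarithms are natural unless a base is shown.

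The \emph{anti-van der Waerden number} $\aw(S,k)$ is the least positive $r$ for which $S$ has no rainbow-free coloring with exactly $r$ colors. Merging two color classes cannot create a rainbow $k$-AP, so $\aw(S,k)-1$ is the largest number of colors in a rainbow-free coloring. A rainbow-free coloring with this many colors is \emph{extremal}.

Butler et al.~\cite{Butler} proved that $\aw([n],3)=\Theta(\log n)$ and that $\aw([n],k)=n^{1-o(1)}$ for $k\ge4$. The case $k=3$ has since been settled: Berikkyzy, Schulte and Young~\cite{BSY} found $\aw([n],3)$ exactly, and Young~\cite{Young} treated finite abelian groups. For $k\ge4$, the best estimates we know of come from~\cite{Butler}. They are the bound $\aw([n],k)>ne^{-O(\sqrt{\log n})}$ and the inequalities
\begin{equation}\label{eq:old}
\sz(n,\lfloor k/2\rfloor)+2\le\aw([n],k)\le\sz(n,k)+1,
\end{equation}
where $\sz(n,k)$ is the largest size of a subset of $[n]$ containing no $k$-AP.

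The inequalities \eqref{eq:old} can be combined with the following results, in which $k$ is fixed. Rankin~\cite{Rankin}, extending Behrend~\cite{Behrend}, showed that $\sz(n,k)\ge n\exp(-O((\log n)^{1/\lceil\log_2k\rceil}))$ for $k\ge3$. Green and Tao~\cite{GT} proved $\sz(n,4)\le n(\log n)^{-\Omega(1)}$, and Leng, Sah and Sawhney~\cite{LSS} proved $\sz(n,k)\le n\exp(-(\log\log n)^{\Omega(1)})$ for $k\ge5$. A recent preprint of OpenAI~\cite{OAI} gives $\sz(n,k)\le n\exp(-\Omega((\log n)^{\varepsilon_k}))$ for some unspecified $\varepsilon_k>0$. For three terms, Raghavan~\cite{Rag}, sharpening Kelley and Meka~\cite{KM}, obtained
\begin{equation}\label{eq:rag}
\sz(n,3)\le n\exp\left(-(\log n)^{1/6-o(1)}\right).
\end{equation}

The two sides of \eqref{eq:old} concern different extremal problems. We show that a single extremal problem governs $\aw(S,k)$ from both sides. The term ``punctured'' below is taken from~\cite{Butler}, where it is used for $k=4$.

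\begin{defn}
A \emph{punctured $k$-AP of $S$} is a set obtained from a $k$-AP in $S$ by deleting any one of its terms. A set $A\subseteq S$ is \emph{thin in $S$} if it contains no punctured $k$-AP of $S$. The largest size of a set that is thin in $S$ is denoted by $\pz(S,k)$.
\end{defn}

Our main theorem applies to every group $G$ with the following property:
\begin{equation}\label{eq:torsion}
\text{for $1\le j\le k-1$, the equation $jx=0$ has at most $j$ solutions in $G$.}
\end{equation}
Both $\Z$ and $\Z_n$ have this property for all $n$ and $k$.

\begin{thm}\label{thm:main}
Let $k\ge4$, let $G$ satisfy \eqref{eq:torsion}, and let $S\subseteq G$ be a finite set containing a $k$-AP. Then
\[
\pz(S,k)+2\le\aw(S,k)\le C_k\pz(S,k),
\]
where $C_k$ depends only on $k$, $C_k\le45$, and $C_k=1+O\left(\frac{\log k}{k}\right)$.
\end{thm}

The lower bound is Observation~\ref{obs:lower}, and the upper bound consists of Lemmas~\ref{lem:45} and~\ref{lem:largek}. Theorem~\ref{thm:main} is an arithmetic counterpart of a theorem of Erd\H{o}s, Simonovits and S\'os~\cite{ESS}, by which the anti-Ramsey number of a graph $H$ is within $o(n^2)$ of the Tur\'an number of the family of graphs $H-e$. The analogous error $o(n)$ would exceed the main term here, so a multiplicative estimate is needed.

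For $S=[n]$ and fixed $k$, the constant can be replaced by $1+o(1)$ for almost all $n$. A set $E$ of positive integers has \emph{logarithmic density zero} if $\sum_{n\in E,\,n\le X}1/n=o(\log X)$.

\begin{thm}\label{thm:asym}
Fix $k\ge4$ and $0<\theta<\frac12$. There is a set $E$ of logarithmic density zero such that, for $n\notin E$,
\[
\aw([n],k)=\left(1+O\left((\log n)^{-\theta}\right)\right)\pz([n],k).
\]
Moreover, for $n\notin E$, the proportion of colors used more than once in any extremal coloring of $[n]$ is $O((\log n)^{-\theta})$.
\end{thm}

We deduce Theorem~\ref{thm:asym} from Propositions~\ref{prop:scale} and~\ref{prop:smooth}. The next result improves on both sides of \eqref{eq:old}.

\begin{thm}\label{thm:explicit}
Let $k\ge4$ and $\ell=\lceil\log_2(k-1)\rceil$. There is a constant $b=b(k)$ such that, for all $n\ge k$,
\[
ne^{-b(\log n)^{1/\ell}}<\aw([n],k)\le90\sz(n,k-1).
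\]
In particular, by \eqref{eq:rag},
\[
\aw([n],4)\le n\exp\left(-(\log n)^{1/6-o(1)}\right).
\]
\end{thm}

Theorem~\ref{thm:explicit} follows from Theorem~\ref{thm:main} together with Lemmas~\ref{lem:rankin} and~\ref{lem:half}. For $k\ge6$, Rankin's bound and \eqref{eq:old} give only the exponent $1/\lceil\log_2\lfloor k/2\rfloor\rceil=1/(\ell-1)$. For $k\in\{4,5\}$, our exponent $1/2$ is that of~\cite{Butler}. By the upper bound, replacing $1/\ell$ with a smaller number for any $k$ would improve the Behrend--Rankin exponent for $\sz(n,k-1)$. The upper bound also lets one apply each of the quoted density theorems with one term fewer; for example, \cite{OAI} now yields the exponent $\varepsilon_{k-1}$ in place of $\varepsilon_k$. We do not determine the growth of $\pz([n],k)$ itself. The gap that remains between the explicit exponents is the same as the gap for $\sz(n,k-1)$.

We turn last to cyclic groups. The value of $\aw(\Z_n,3)$ depends on the prime factorization of $n$, and it equals $3$ infinitely often (see~\cite{Butler}). For longer progressions, the factorization matters by at most a constant factor.

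\begin{thm}\label{thm:cyclic}
For all $n\ge k\ge4$,
\[
\tfrac1{135}\aw([n],k)\le\aw(\Z_n,k)\le\aw([n],k).
\]
\end{thm}

The second inequality was observed in~\cite{Butler}. The first comes from Theorem~\ref{thm:main} and Proposition~\ref{prop:third}.

Section~\ref{sec:S} concerns general sets $S$ and contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:n} concerns $[n]$, with Theorem~\ref{thm:explicit} in Section~\ref{ssec:explicit} and Theorem~\ref{thm:asym} in Section~\ref{ssec:asym}. Theorem~\ref{thm:cyclic} is proved in Section~\ref{sec:Zn}, and Section~\ref{sec:open} lists some problems that remain. The quoted bounds on $\sz(n,k)$ are not used in the proofs, except that \eqref{eq:rag} gives the last line of Theorem~\ref{thm:explicit}.

We end the introduction with the easy half of Theorem~\ref{thm:main}. The coloring is the one used in~\cite{Butler}.

\begin{obs}\label{obs:lower}
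If $S$ contains a $k$-AP, then $\aw(S,k)\ge\pz(S,k)+2$.
\end{obs}

\begin{proof}
Let $A$ be a largest thin set in $S$. Every $k$-AP in $S$ has at least two terms outside $A$, and in particular $A\ne S$. Take $S\setminus A$ and the one-element subsets of $A$ as color classes. This coloring is rainbow-free and has $|A|+1$ colors.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\aw(S,k)$}\label{sec:S}

Section~\ref{ssec:mainS} proves the upper bound in Theorem~\ref{thm:main}. Section~\ref{ssec:moreS} discusses its sharpness and gives an application to vector spaces.

\subsection{Main results for $\aw(S,k)$, $k\ge4$}\label{ssec:mainS}

Let $k$, $G$ and $S$ be as in Theorem~\ref{thm:main}, and put $\Delta=(k^3-k)/6$. Every set of $k-2$ elements of $S$ is thin, so $\pz(S,k)\ge k-2\ge2$.

A $k$-AP $K$ in $S$ is \emph{heavy} for a set $B\subseteq S$ if $|K\cap B|\ge k-1$. Let $h(B)$ be the number of $k$-APs in $S$ that are heavy for $B$. Thus $B$ is thin exactly when $h(B)=0$.

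The upper bound in \eqref{eq:old} is obtained by keeping one element of each color class. We will instead sample from the union of all classes of size about $s$. The resulting thin set has on the order of $\sqrt s$ elements per class, and this gain allows us to sum over all sizes $s$. The first step is to count progressions through their monochromatic pairs, as is usual in sub-Ramsey problems (see, for example,~\cite{CFS}).

\begin{prop}\label{prop:pairs}
Any two distinct elements of $S$ lie together in at most $\Delta$ of the $k$-APs in $S$.
\end{prop}

\begin{proof}
Suppose a $k$-AP contains $x$ and $y$. After reversing it if necessary, we have $x=a+id$ and $y=a+(i+j)d$, where $1\le j\le k-1$ and $0\le i\le k-1-j$. Given $j$, there are $k-j$ choices for $i$. By \eqref{eq:torsion}, there are at most $j$ solutions $d$ of $jd=y-x$. These choices determine the $k$-AP, and $\sum_{j=1}^{k-1}j(k-j)=\Delta$.
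\end{proof}

\begin{prop}\label{prop:heavy}
Consider a rainbow-free coloring of $S$, and suppose every element of $B\subseteq S$ lies in a color class of size at most $s$. Then $h(B)\le\Delta(s-1)|B|$. If in addition $B$ is a union of color classes, then $h(B)\le\frac12\Delta(s-1)|B|$.
\end{prop}

\begin{proof}
Let $K$ be heavy for $B$. Since $K$ is not rainbow, it contains a pair of distinct elements of the same color. At most one term of $K$ is outside $B$, so this pair meets $B$. There are at most $(s-1)|B|$ monochromatic pairs that meet $B$. If $B$ is a union of color classes, then each such pair lies inside $B$, and there are at most $\frac12(s-1)|B|$ of them. Now apply Proposition~\ref{prop:pairs}.
\end{proof}

The next estimate is the standard deletion argument~\cite{Spencer}.

\begin{prop}\label{prop:delete}
For every $B\subseteq S$ and $0\le p\le1$, we have $\pz(S,k)\ge p|B|-kp^{k-1}h(B)$.
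\end{prop}

\begin{proof}
The set $B$ contains at most $kh(B)$ punctured $k$-APs of $S$, each with $k-1$ elements. Keep each element of $B$ independently with probability $p$, and then remove one element from every punctured $k$-AP that was kept entirely. What remains is thin, and its expected size is at least $p|B|-kh(B)p^{k-1}$.
\end{proof}

We can now bound the number of large color classes.

\begin{prop}\label{prop:tail}
Let $s\ge1$ be a real number. In a rainbow-free coloring of $S$, the number of color classes with at least $s$ elements is at most
\[
\frac{18(2+\sqrt2)}{\sqrt s}\pz(S,k)\le\frac{62}{\sqrt s}\pz(S,k).
\]
\end{prop}

\begin{proof}
First note that $2k\Delta=k^2(k^2-1)/3\le9^{k-2}$. For $k=4$ this reads $80\le81$, and increasing $k$ by one multiplies the left side by $\frac{(k+1)(k+2)}{k(k-1)}\le\frac52$.

Let $t(s)$ be the number of color classes whose size is in $[s,2s)$, and let $B$ be their union. Then $|B|\ge s\,t(s)$, and Proposition~\ref{prop:heavy} gives $h(B)\le\Delta s|B|$. Set $p=1/(9\sqrt s)$. Since $k\ge4$,
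\[
k\Delta s\,p^{k-2}\le\tfrac12s^{1-(k-2)/2}\le\tfrac12.
\]
By Proposition~\ref{prop:delete},
\[
\pz(S,k)\ge p|B|\left(1-k\Delta s\,p^{k-2}\right)\ge\frac{p|B|}2\ge\frac{\sqrt s}{18}\,t(s).
\]
This holds for every $s\ge1$. Hence the number of classes with at least $s$ elements is
\[
\sum_{i\ge0}t(2^is)\le\frac{18\pz(S,k)}{\sqrt s}\sum_{i\ge0}2^{-i/2}=\frac{18(2+\sqrt2)}{\sqrt s}\pz(S,k).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:45}
$\aw(S,k)\le45\pz(S,k)$.
\end{lem}

\begin{proof}
Take an extremal coloring. By Proposition~\ref{prop:heavy} with $s=1$, the union of the classes of size one is thin, so there are at most $\pz(S,k)$ such classes. By Proposition~\ref{prop:tail} with $s=2$, there are at most $18(1+\sqrt2)\pz(S,k)<43.5\pz(S,k)$ other classes. Since $\pz(S,k)\ge2$, we get $\aw(S,k)\le44.5\pz(S,k)+1\le45\pz(S,k)$.
\end{proof}

\begin{lem}\label{lem:largek}
$\aw(S,k)\le\left(1+O\left(\frac{\log k}k\right)\right)\pz(S,k)$, with an absolute implied constant.
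\end{lem}

\begin{proof}
By Lemma~\ref{lem:45}, we may assume that $k$ is large. Take an extremal coloring, and let $T$ consist of one element from each class of size less than $k^2$. Proposition~\ref{prop:heavy} gives $h(T)\le k^5|T|$. Applying Proposition~\ref{prop:delete} with $p=k^{-7/(k-1)}$, we find
\[
\pz(S,k)\ge\left(p-\frac1k\right)|T|\ge\left(1-\frac{7\log k}{k-1}-\frac1k\right)|T|.
\]
By Proposition~\ref{prop:tail}, at most $62\pz(S,k)/k$ classes have size at least $k^2$. Also $1\le\pz(S,k)/(k-2)$. Therefore
\[
\aw(S,k)\le|T|+\frac{62}k\pz(S,k)+1\le\left(1+O\left(\frac{\log k}k\right)\right)\pz(S,k).\qedhere
\]
\end{proof}

Together with Observation~\ref{obs:lower}, these two lemmas prove Theorem~\ref{thm:main}.

\subsection{Additional results for $\aw(S,k)$}\label{ssec:moreS}

\begin{rem}
Theorem~\ref{thm:main} fails for $k=3$. Any two of the first $\lceil n/2\rceil$ elements of $[n]$ extend to a $3$-AP in $[n]$, as do any two of the last $\lceil n/2\rceil$. Thus $\pz([n],3)\le2$, whereas $\aw([n],3)$ is unbounded.

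For $k\ge4$, we have $\aw([k],k)=k$ and $\pz([k],k)=k-2$. Hence $C_k\ge1+\frac2{k-2}$, and our bound on $C_k-1$ is best possible up to a factor $O(\log k)$.
\end{rem}

Ellenberg and Gijswijt~\cite{EG} proved that for each odd prime $p$ there is a constant $\gamma_p<p$ such that every subset of $\F_p^m$ with no $3$-AP has $O(\gamma_p^m)$ elements. This exponential saving carries over to rainbow $4$-APs.

\begin{cor}
For each prime $p\ge5$, we have $\aw(\F_p^m,4)=O(\gamma_p^m)$.
\end{cor}

\begin{proof}
The group $\F_p^m$ satisfies \eqref{eq:torsion} for $k=4$. Each of its $3$-APs extends to a $4$-AP, so a thin set has no $3$-AP. Apply Theorem~\ref{thm:main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\aw([n],k)$}\label{sec:n}

Throughout this section $k\ge4$ is fixed, $\ell=\lceil\log_2(k-1)\rceil$, and implied constants may depend on $k$. Note that $\ell\ge2$ and $2^{\ell-1}\le k-2$.

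\subsection{Bounds for $\aw([n],k)$, $k\ge4$}\label{ssec:explicit}

By Theorem~\ref{thm:main}, it is enough to bound $\pz([n],k)$ from below and from above.

\subsubsection{Theorem~\ref{thm:explicit}: Proof of lower bound}

We use Rankin's iteration~\cite{Rankin} of Behrend's sphere construction, phrased in terms of polynomial progressions as in~\cite{LL,OB}. Bounds of this type for other configurations appear in~\cite{Shapira,MOR}. We need one set that avoids all $k$ kinds of punctured progression, so we give the construction in full.

\begin{defn}
Let $1\le D\le k-2$. A set $A\subseteq\Z$ is \emph{$D$-rigid} if the following holds for every $I\subset\{0,\dots,k-1\}$ with $|I|=k-1$: each real polynomial $P$ of degree at most $D$ with $P(I)\subseteq A$ is constant. Let $\rho_D(N)$ be the maximum of $|A|/N$ over all $D$-rigid sets $A\subseteq\{0,\dots,N-1\}$.
\end{defn}

Translates of $D$-rigid sets are $D$-rigid. A one-element set is $D$-rigid because $|I|>D$, so $\rho_D(N)\ge1/N$. A $1$-rigid subset of $[n]$ is thin in $[n]$.

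\begin{prop}\label{prop:lift}
Let $D$, $m$ and $w$ be positive integers with $2D\le k-2$, and put $q=k!\,w$. If $T\subseteq\Z$ is $2D$-rigid, then
\[
A=\left\{\sum_{j=0}^{m-1}x_jq^j\;:\;\vx=(x_0,\dots,x_{m-1})\in\{0,\dots,w-1\}^m,\ \ \sum_{j=0}^{m-1}x_j^2\in T\right\}
\]
is $D$-rigid.
\end{prop}

\begin{proof}
Let $I$ be as in the definition, and let $P$ have degree at most $D$ with $P(I)\subseteq A$. For $i\in I$, write $P(i)=\sum_jx_j(i)q^j$ in base $q$. Note that $D+2\le2D+1\le|I|$. Given $J\subseteq I$ with $|J|=D+2$, put
\[
\lambda_i=\frac{(k-1)!}{\prod_{i'\in J\setminus\{i\}}(i-i')}\qquad(i\in J).
\]
The denominator divides $i!\,(k-1-i)!$, which divides $(k-1)!$. Hence each $\lambda_i$ is an integer, and $\sum_{i\in J}|\lambda_i|<k!$. By Lagrange interpolation, a function $y:J\to\R$ agrees with a polynomial of degree at most $D$ if and only if $\sum_{i\in J}\lambda_iy(i)=0$.

Applying this to $P$ gives $\sum_je_jq^j=0$, where $e_j=\sum_{i\in J}\lambda_ix_j(i)$ is an integer with $|e_j|<q$. The first nonzero $e_j$, if there were one, would be divisible by $q$. So all $e_j$ vanish, and each digit function $x_j$ agrees on $J$ with a polynomial of degree at most $D$. Fix $D+1$ elements of $J$ and let the remaining one range over the rest of $I$. This shows that $x_j$ agrees on all of $I$ with a single real polynomial $Q_j$ of degree at most $D$.

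The polynomial $\sum_jQ_j^2$ has degree at most $2D$ and maps $I$ into $T$, so it is constant. Leading terms cannot cancel in a sum of squares of real polynomials, so every $Q_j$ is constant. Thus $P$ is constant on $I$. Since $|I|>D$, the polynomial $P$ is constant.
\end{proof}

\begin{rem}
Behrend's base $2w-1$, which is used in the arXiv version of~\cite{Butler}, is too small for punctured progressions. For $w=2$, the numbers $4$, $12$ and $28$ have ternary expansions $11$, $110$ and $1001$. Their digit vectors lie on one sphere, yet they belong to the $4$-AP $4,12,20,28$. The larger base removes this problem and affects only the constant in the exponent.
\end{rem}

\begin{lem}\label{lem:rankin}
There is a constant $b=b(k)$ such that $\pz([n],k)\ge ne^{-b(\log n)^{1/\ell}}$ for all $n\ge1$.
\end{lem}

\begin{proof}
We show by induction on $j=1,\dots,\ell$ that there is a constant $b_j$ with
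\begin{equation}\label{eq:ind}
\rho_{2^{\ell-j}}(N)\ge\exp\left(-b_j(\log N)^{1/j}\right)\qquad\text{for all }N\ge1.
\end{equation}
The case $j=\ell$ gives the lemma, and the case $j=1$ holds with $b_1=1$.

Suppose \eqref{eq:ind} holds for some $j<\ell$, and let $D=2^{\ell-j-1}$, so that $2D\le k-2$. Since $\rho_D(N)\ge1/N$, it suffices to treat large $N$. Put
\[
m=\left\lceil(\log N)^{1/(j+1)}\right\rceil,\qquad w=\left\lfloor\frac{N^{1/m}}{k!}\right\rfloor\ge\frac{N^{1/m}}{2\cdot k!},\qquad M=mw^2.
\]
Choose a $2D$-rigid set $T\subseteq\{0,\dots,M-1\}$ of size $\rho_{2D}(M)M$. For each $\vx\in\{0,\dots,w-1\}^m$ we have $0\le\|\vx\|^2<M$. So there are exactly $|T|$ integers $u$ with $\|\vx\|^2\in T+u$, and all of them satisfy $|u|<M$. Some translate $T+u$ therefore contains $\|\vx\|^2$ for at least $w^m|T|/(2M)$ vectors $\vx$.

Apply Proposition~\ref{prop:lift} to this translate. Distinct vectors give distinct nonnegative integers less than $(k!\,w)^m\le N$, so
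\[
\rho_D(N)\ge\frac{w^m}{2N}\,\rho_{2D}(M)\ge\frac12(2\cdot k!)^{-m}\exp\left(-b_j(\log M)^{1/j}\right).
\]
For large $N$ we have $\log M\le\log m+\frac2m\log N\le3(\log N)^{j/(j+1)}$. Thus both $m$ and $(\log M)^{1/j}$ are $O((\log N)^{1/(j+1)})$, which proves \eqref{eq:ind} for $j+1$.
\end{proof}

\subsubsection{Theorem~\ref{thm:explicit}: Proof of upper bound}

A $(k-1)$-AP in $[n]$ need not extend to a $k$-AP in $[n]$, so we treat the two halves of the interval separately.

\begin{lem}\label{lem:half}
For all $n\ge1$, we have $\pz([n],k)\le2\sz(n,k-1)$.
\end{lem}

\begin{proof}
Let $A$ be thin in $[n]$, and put $u=\lceil n/2\rceil$. A $(k-1)$-AP in $[u]$ has common difference at most $u-1$, so its next term is at most $2u-1\le n$. It is therefore a punctured $k$-AP of $[n]$, and it is not contained in $A$. Hence $|A\cap[u]|\le\sz(n,k-1)$. By reflection, the same bound holds for the last $u$ elements of $[n]$.
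\end{proof}

Inserting Lemmas~\ref{lem:rankin} and~\ref{lem:half} into Theorem~\ref{thm:main} proves Theorem~\ref{thm:explicit}.

\subsection{Asymptotics of $\aw([n],k)$, $k\ge4$}\label{ssec:asym}

Write $g(n)=\pz([n],k)/n$. We first bound $\aw([n],k)/n$ by $(1+o(1))g(m)$, where $m$ is slightly smaller than $n$. We then show that $g(m)$ is usually close to $g(n)$. The first step uses averaging over subprogressions, an idea of Varnavides~\cite{Varn}. The second uses a Behrend-type bound to find scales at which the extremal density changes slowly, as Balogh, Liu and Sharifzadeh~\cite{BLS} and Morris, Ortega and Ru\'e~\cite{MOR} did in counting progression-free sets.

\begin{obs}\label{obs:cover}
Let $R\subset\Z$ be an arithmetic progression with $N\ge m$ terms, and let $A$ be thin in $R$. Then
\[
|A|\le\lceil N/m\rceil\pz([m],k)\le(N+m)g(m).
\]
In particular, $g(N)\le(1+m/N)g(m)$ for $N\ge m$, and $g(2m)\le g(m)$.
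\end{obs}

\begin{proof}
Cover $R$ by $\lceil N/m\rceil$ possibly overlapping blocks, each consisting of $m$ consecutive terms of $R$. Each block is an affine image of $[m]$, and its intersection with $A$ is thin in that block.
\end{proof}

\begin{prop}\label{prop:scale}
Let $n$ be sufficiently large, and let $m\le n/(\log n)^6$ be a positive integer. Suppose a rainbow-free coloring of $[n]$ has $r$ colors, of which $r'$ are used more than once. Then
\[
r+r'\le\left(1+O\left(\frac1{\log n}\right)\right)n\,g(m).
\]
\end{prop}

\begin{proof}
Put $L=\log n$, and let $B$ be the union of the color classes of size less than $L^2$. Each of these classes contributes at most its size to $r+r'$. By Proposition~\ref{prop:tail} there are at most $62\,n\,g(n)/L$ other classes, and each contributes $2$. Observation~\ref{obs:cover} gives $g(n)\le2g(m)$, so
\begin{equation}\label{eq:rr}
r+r'\le|B|+\frac{248}L\,n\,g(m).
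\end{equation}

By Proposition~\ref{prop:heavy}, at most $\Delta L^2|B|$ of the $k$-APs in $[n]$ are heavy for $B$. The common difference of each one has at most $\log_2n\le2L$ prime divisors. By Chebyshev's estimate, there are at least $2L^4$ primes up to $L^5$. Hence some prime $q\le L^5$ divides the common difference of at most $\Delta|B|/L$ of the heavy $k$-APs. Remove from $B$ all terms of these $k$-APs, and call the remaining set $B'$. Then
\[
|B'|\ge(1-k\Delta/L)|B|.
\]

Let $R$ be the intersection of $[n]$ with a residue class modulo $q$. Then $|R|\ge\lfloor n/q\rfloor\ge m$, and every $k$-AP in $R$ has common difference divisible by $q$. If such a $k$-AP had $k-1$ terms in $B'$, it would be heavy for $B$, and all of its terms would have been removed. So $B'\cap R$ is thin in $R$. Summing the bound of Observation~\ref{obs:cover} over the $q$ residue classes gives
\[
|B'|\le(n+qm)g(m)\le(1+1/L)\,n\,g(m).
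\]
Thus $|B|\le(1+O(1/L))\,n\,g(m)$, and the result follows from \eqref{eq:rr}.
\end{proof}

\begin{prop}\label{prop:smooth}
Fix $0<\theta<\frac12$. There is a set $E$ of logarithmic density zero such that for every $n\notin E$ there is a positive integer $m\le n/(\log n)^6$ with
\[
g(m)\le\left(1+O\left((\log n)^{-\theta}\right)\right)g(n).
\]
\end{prop}

\begin{proof}
Put $u_j=-\log g(2^j)\ge0$. This sequence is nondecreasing by Observation~\ref{obs:cover}, and $u_j=O(\sqrt j)$ by Lemma~\ref{lem:rankin}.

Let $J$ be a power of $2$, large enough that the integer $v=6\log_2(2J)$ is less than $J$. Call an integer $j\in[J,2J)$ \emph{bad} if $u_{j+v+1}-u_{j-v}>J^{-\theta}$. Each increment $u_{i+1}-u_i$ occurs in at most $2v+1$ of these differences, so
\[
\sum_{J\le j<2J}(u_{j+v+1}-u_{j-v})\le(2v+1)u_{3J}=O\left(\sqrt J\log J\right).
\]
Hence $[J,2J)$ contains $O(J^{1/2+\theta}\log J)$ bad integers.

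Let $E$ consist of all $n$ for which $\lfloor\log_2n\rfloor$ is bad, together with the finitely many $n$ for which $\lfloor\log_2n\rfloor$ lies in none of the intervals $[J,2J)$ above. The reciprocals of the integers in $[2^j,2^{j+1})$ sum to at most $1$. Summing over the powers of two $J\le\log_2X$, we obtain
\[
\sum_{n\in E,\ n\le X}\frac1n=O\left((\log X)^{1/2+\theta}\log\log X\right)=o(\log X).
\]

Now let $n\notin E$, with $j=\lfloor\log_2n\rfloor\in[J,2J)$. Then $\log n<2J$. Put $m=2^{j-v}$ and $N=2^{j+v+1}$. Since $2^v=(2J)^6$, we have $m\le n/(\log n)^6$ and $n/N\le(\log n)^{-6}$. As $j$ is not bad, Observation~\ref{obs:cover} gives
\[
g(m)\le\exp\left(J^{-\theta}\right)g(N)\le\exp\left(J^{-\theta}\right)\left(1+\frac nN\right)g(n)=\left(1+O\left((\log n)^{-\theta}\right)\right)g(n).\qedhere
\]
\end{proof}

To prove Theorem~\ref{thm:asym}, take $E$ from Proposition~\ref{prop:smooth}, and add to it the finitely many $n$ that are less than $k$ or too small for Proposition~\ref{prop:scale}. Let $n\notin E$, and consider an extremal coloring of $[n]$. It has $r=\aw([n],k)-1$ colors; let $r'$ of them be used more than once. Observation~\ref{obs:lower} and the last two propositions give
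\[
\pz([n],k)+1\le r\le r+r'\le\left(1+O\left((\log n)^{-\theta}\right)\right)\pz([n],k).
\]
So each of the numbers $1$, $r-\pz([n],k)$ and $r'$ is $O((\log n)^{-\theta}\pz([n],k))$. Both assertions of Theorem~\ref{thm:asym} follow.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\aw(\Z_n,k)$}\label{sec:Zn}

A rainbow-free coloring of $[n]$ need not remain rainbow-free modulo $n$. Thin sets are easier to transfer, because they can be confined to a third of the interval. Butler et al.~\cite{Butler} used this device for punctured $4$-APs.

\begin{prop}\label{prop:third}
For $n\ge k\ge4$, we have $\pz(\Z_n,k)\ge\frac13\pz([n],k)$.
\end{prop}

\begin{proof}
Split $[n]$ into three intervals of at most $\lceil n/3\rceil$ elements each. Intersecting a largest thin set with one of them, we get a set $A$ that is thin in $[n]$, has $|A|\ge\frac13\pz([n],k)$, and has $\max A-\min A<n/3$. We claim that its image modulo $n$ is thin in $\Z_n$.

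Suppose not. Then there are a $k$-AP $a,a+d,\dots,a+(k-1)d$ in $\Z_n$, a set $I\subset\{0,\dots,k-1\}$ of size $k-1$, and integers $x_i\in A$ with $x_i\equiv a+id\pmod n$ for $i\in I$. Since $k\ge4$, the set $I$ contains two consecutive integers $i_0$ and $i_0+1$. Put $\delta=x_{i_0+1}-x_{i_0}$, so that $\delta\equiv d\pmod n$ and $0<|\delta|<n/3$.

If $i<i'$ are successive elements of $I$, then $i'-i\le2$. So $x_{i'}-x_i-(i'-i)\delta$ is a multiple of $n$ with absolute value less than $n$, and it must be zero. Hence there is an integer $x$ with $x_i=x+i\delta$ for all $i\in I$.

If $I$ contains both $0$ and $k-1$, then the whole progression $x,x+\delta,\dots,x+(k-1)\delta$ lies in $[n]$. Otherwise the $x_i$ form a $(k-1)$-AP, say with least term $y$ and greatest term $z$. The integers $y-|\delta|$ and $z+|\delta|$ differ by less than $n$, so at least one of them lies in $[n]$. In both cases $A$ contains a punctured $k$-AP of $[n]$, which is a contradiction.
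\end{proof}

By Observation~\ref{obs:lower}, Proposition~\ref{prop:third} and Lemma~\ref{lem:45},
\[
\aw(\Z_n,k)>\pz(\Z_n,k)\ge\tfrac13\pz([n],k)\ge\tfrac1{135}\aw([n],k).
\]
In the other direction, each $k$-AP in $[n]$ reduces to a $k$-AP in $\Z_n$. A rainbow-free coloring of $\Z_n$ therefore gives a rainbow-free coloring of $[n]$ with the same number of colors. This proves Theorem~\ref{thm:cyclic}. It also shows that the bounds of Theorem~\ref{thm:explicit} hold for $\aw(\Z_n,k)$, with a larger constant $b$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conjectures and open questions}\label{sec:open}

We expect that the exceptional set in Theorem~\ref{thm:asym} is not needed for asymptotic equality.

\begin{conj}
For each fixed $k\ge4$, we have $\aw([n],k)/\pz([n],k)\to1$ as $n\to\infty$.
\end{conj}

By Proposition~\ref{prop:scale}, it would be enough to prove that $g(\lfloor n/(\log n)^6\rfloor)/g(n)\to1$. Theorem~\ref{thm:main} shows that $\aw([n],k)/\pz([n],k)$ does tend to $1$ as $k\to\infty$, uniformly in $n\ge k$. One can also ask about the difference of the two functions.

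\begin{quest}
For fixed $k\ge4$, is $\aw([n],k)-\pz([n],k)$ bounded?
\end{quest}

For cyclic groups, Proposition~\ref{prop:third} loses a factor of $3$ that our method does not recover.

\begin{quest}
For fixed $k\ge4$, does $\aw(\Z_n,k)/\aw([n],k)$ tend to $1$?
\end{quest}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
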